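\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\title{A particle system with quantile-dependent jump rates:\\
Necessary and sufficient conditions for attraction to a traveling wave}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider $n$ particles on the real line, each making i.i.d.\ forward jumps at a rate that depends on its quantile among all particles. We study the mean-field model of this system for an arbitrary bounded rate function $\eta$ and an arbitrary jump size distribution. We prove that a traveling wave exists if and only if the mean jump size is finite and $\int_0^u\eta>u\int_0^1\eta$ for $0<u<1$. In that case the wave is unique and attracts every mean-field trajectory, up to a shift; for lattice jumps this holds on each coset of the lattice. Otherwise no trajectory stays tight. Under the same condition, the $n$-particle system concentrates on the wave as $n\to\infty$, both in steady state and along arbitrary times $t_n\to\infty$. For non-increasing $\eta$, the wave has a finite $p$-th moment exactly when the jump size has a finite $(p+1)$-th moment. Earlier results for general rate functions needed monotone rates and at least two moments and, for uniqueness and convergence, a positive jump size density.
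\end{abstract}

\section{Introduction}

This paper determines when a certain system of particles with mean-field interaction travels as a wave, and shows that, when it does, the wave describes its long-term behavior from every initial distribution.

\subsection{The particle system and its mean-field model.}

There are $n$ particles on $\R$. The $i$-th particle from the left jumps to the right at rate $\eta_{n,i}\in[0,1]$, with ties broken arbitrarily. Jump sizes are independent copies of a random variable $Z>0$ with distribution function $J$, and $\bar J=1-J$. (Any common bound on the rates can be made equal to $1$ by a time change.) The model originates in \cite{GMP,GSS}, where a particle is a processor in a parallel simulation and its location is the processor's local time.

Let $f^n(x,t)$ be the fraction of particles in $(-\infty,x]$ at time $t$. Suppose that $\eta_{n,i}$ approximates $\eta(i/n)$, and put $H(u)=\int_0^u\eta(\nu)\,d\nu$. For large $n$, the function $f^n$ is close to a solution of
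\begin{equation}\label{eq-intro}
\frac{\partial}{\partial t}f(x,t)=-\int_{(-\infty,x]}\bar J(x-y)\,d_yH(f(y,t)),
\end{equation}
called a \emph{mean-field model}. A solution of the form $\phi(x-vt)$ is a \emph{traveling wave}.

\subsection{Prior results.}

Let $\eta$ be continuous and strictly decreasing from $1$ to $0$. Stolyar \cite{St1} proved that a traveling wave exists if $\E Z^2<\infty$. Suppose that, in addition, $Z$ has a density bounded away from zero on compact subsets of $[0,\infty)$. Building on \cite{GSS}, he showed that the wave is then unique and attracts the mean-field models with finite mean. He conjectured that, under the same assumptions, the stationary distributions of the recentered particle system concentrate on the wave, and in \cite{St2} he proved this when $\E Z^{2+\chi}<\infty$ for some $\chi>0$. Jonckheere and Shneer \cite{JS} describe the wave for $\eta(\nu)=1-\nu$ and $\E Z<\infty$. Section~\ref{sec-prev} gives more detail.

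\subsection{Main results of this paper.}

We assume only that $\eta:[0,1]\to[0,1]$ is measurable and $H(1)>0$. The results are governed by the condition
\begin{equation}\label{C}
\E Z<\infty\qquad\text{and}\qquad H(u)>uH(1)\quad\text{for all }0<u<1.
\end{equation}
Its second part says that the rear fraction $u$ of the particles always jumps more often, on average, than the whole population. This holds for every non-increasing $\eta$ that is not constant on $(0,1)$.

\begin{itemize}
\item A traveling wave exists if and only if \eqref{C} holds, and it is then unique up to a shift. If \eqref{C} fails, no mean-field model stays tight, however it is recentered. For non-increasing $\eta$ we determine which moments of the wave are finite (Theorem~\ref{thm1}).
\item Under \eqref{C}, every mean-field model converges to the wave up to a shift. Nothing is required of the initial distribution, and both lattice and non-lattice jumps are covered (Theorem~\ref{thm2}).
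\item Under \eqref{C}, the particle system concentrates on the wave in steady state, and also when $n$ and $t$ go to infinity at arbitrary relative rates (Theorem~\ref{thm3}). This proves Conjecture~7.1 of \cite{St1} with one moment instead of two, and for every non-lattice jump size distribution.
\end{itemize}

\subsection{Overview of the technical approach and key challenges.}

The convergence proof in \cite{GSS} uses the $L_1$-distance to the wave as a Lyapunov function, and the tightness proofs in \cite{St1,St2} use Lyapunov functions of at least quadratic growth. Under \eqref{C} alone, the former may be infinite and the latter may have infinite drift.

We compare a solution with itself. Let $T$ advance a distribution by a fixed time and shift it back by the distance the wave would travel in that time. Then $f-Tf$ is integrable for every distribution $f$, and its $L_1$-norm does not increase along trajectories. The primitive $R_f$ of $f-Tf$ vanishes only for waves. We show that $R_f$ is almost non-negative at all but a bounded number of steps, \emph{with a bound that does not depend on the initial distribution}. The reason is that a sign change of $f-Tf$ within a bounded region uses up $L_1$-norm. In turn, a non-negative $R_f$ that is not small reduces a trimmed measure of spread, which is finite without any moments. Because these estimates are uniform in the initial state, they carry over to the particle system without a separate tightness argument.

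\subsection{Outline of the rest of the paper.}

Section~\ref{sec-not} fixes notation. Section~\ref{sec-main} contains the definitions, the three theorems and a discussion of earlier work. Section~\ref{sec-basic} collects basic properties of mean-field models. The theorems are proved in Sections~\ref{sec-p1}, \ref{sec-p2} and \ref{sec-p3}, and Section~\ref{sec-disc} comments on their scope.

\section{Basic notation}\label{sec-not}

We write $\|\cdot\|$ for the sup-norm, $\|\cdot\|_1$ for the $L_1$-norm, $a^\pm=\max\{\pm a,0\}$, and $\theta_cg(x)=g(x-c)$. The indicator of an event is $I\{\cdot\}$, and ``a.e.'' refers to Lebesgue measure unless stated otherwise.

Let $\cF$ be the set of all non-decreasing functions $\R\to[0,1]$, and $\cM\subset\cF$ the set of proper, right-continuous distribution functions. For $f\in\cM$, let $f^{-1}(u)=\inf\{x:f(x)\ge u\}$, and let $f_*(x)=f(x+f^{-1}(1/2))$ be $f$ centered at its median. Recall that $\|f-g\|_1=\int_0^1|f^{-1}-g^{-1}|\,du$ for $f,g\in\cM$.

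Put $m=\E Z\in(0,\infty]$ and $m^{(p)}=\E Z^p$. When $m<\infty$, put
\[
v=mH(1),\qquad \Delta(u)=mH(u)-vu .
\]
Thus \eqref{C} says that $m<\infty$ and $\Delta>0$ on $(0,1)$. The function $H$ is non-decreasing and $1$-Lipschitz. For bounded measurable $g$ define
\[
Pg(x)=\E g(x-Z),\qquad \bar J*g(x)=\int_0^\infty\bar J(y)g(x-y)\,dy ,
\]
the latter when $m<\infty$. In that case, by Fubini's theorem,
\begin{equation}\label{flux}
\int_{x_1}^{x_2}(g-Pg)\,dx=\bar J*g(x_2)-\bar J*g(x_1).
\end{equation}
In particular $\int_\R(g-Pg)\,dx=m[g(\infty)-g(-\infty)]$ for non-decreasing $g$.

Let $\Lambda$ be the closed subgroup of $\R$ generated by the support of $Z$. In the \emph{lattice case} $\Lambda=h\Z$ with $h>0$, and $\cF_\Lambda$ denotes the functions in $\cF$ that are constant on each cell $[kh,(k+1)h)$. In the \emph{non-lattice case} $\Lambda=\R$, and we set $\cF_\Lambda=\cF$ and $h=1$. In both cases $\cM_\Lambda=\cM\cap\cF_\Lambda$ is the set of distributions concentrated on $\Lambda$.

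\section{Mean-field model and main results}\label{sec-main}

\subsection{Mean-field model definition.}

The integral in \eqref{eq-intro} is the expected $dH(f)$-measure of $(x-Z,x]$. Hence \eqref{eq-intro} can be written as
\begin{equation}\label{eq}
\partial_tf=PH(f)-H(f).
\end{equation}

\begin{defn}
A \emph{solution} is a function $f(x,t)$, with $t$ in an interval, such that $f(\cdot,t)\in\cF$ and, for every $x$, the function $f(x,\cdot)$ is absolutely continuous and satisfies \eqref{eq}. It is \emph{entire} if it is defined for all $t\in\R$. A \emph{mean-field model} is a solution on $t\ge0$ with $f(\cdot,t)\in\cM$. A \emph{traveling wave shape} is a $\phi\in\cM$ such that $\phi(x-ct)$ is a mean-field model for some speed $c\in\R$.
\end{defn}

These are the mean-field models and traveling wave shapes of \cite{St1}: the averaging of $\eta$ over an atom of $f$ used there is built into the measure $dH(f)$.

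\subsection{Main results.}

\begin{thm}\label{thm1}
The following are equivalent:
\begin{itemize}
\item[(a)] condition \eqref{C} holds;
\item[(b)] a traveling wave shape exists;
\item[(c)] there is a mean-field model $f$ for which $\{f_*(\cdot,t),\ t\ge0\}$ is tight.
\end{itemize}
When they hold, we have the following.

(i) The traveling wave shape $\phi$ is unique up to a shift, and its speed is $v$. It is continuously differentiable, with $\phi'>0$ wherever $0<\phi<1$.

(ii) Suppose that $\Delta(u)\ge c\min\{u,1-u\}$ for some $c>0$, as is the case if $\eta$ is non-increasing. Then $\phi(x)$ decays at least exponentially as $x\to-\infty$ and, for every real $p>0$,
\[
\int_\R|x|^p\,d\phi(x)<\infty\quad\Longleftrightarrow\quad m^{(p+1)}<\infty .
\]
\end{thm}

We normalize the wave by $\phi(0)=1/2$, and measure the distance from $f\in\cM$ to it by the shift-invariant quantity
\[
\rho(f)=\begin{cases}
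\|f_*-\phi\| & \text{in the non-lattice case},\\[1mm]
\displaystyle\sup_{0\le y<h}\ \inf_{c\in\R}\ \sup_{k\in\Z}|f(y+kh)-\phi(kh-c)| & \text{in the lattice case}.
\end{cases}
\]
In the lattice case \eqref{eq} is a separate equation on each coset $y+h\Z$, so each coset needs its own shift.

\begin{thm}\label{thm2}
Assume \eqref{C}.

(i) Every mean-field model satisfies $\rho(f(\cdot,t))\to0$ as $t\to\infty$. The convergence is uniform over any tight set of initial distributions.

(ii) In the non-lattice case, suppose that the Lebesgue integral $c=\int_\R[\phi(x)-f(x,0)]\,dx$ exists in $[-\infty,\infty]$. Then the median $y(t)$ of $f(\cdot,t)$ satisfies $y(t)-vt\to c$. If $c$ is finite, then $f(\cdot+vt,t)\to\theta_c\phi$ uniformly and in $L_1$.
\end{thm}

For the particle system, let $H_n$ be the piecewise linear function with $H_n(k/n)=n^{-1}\sum_{i\le k}\eta_{n,i}$, $0\le k\le n$. A \emph{stationary regime} is one in which the recentered process $f^n_*(\cdot,t)$ is stationary.

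\begin{thm}\label{thm3}
Assume \eqref{C} and $\|H_n-H\|\to0$, and let the particles be located in $\Lambda$.

(i) For any sequence of stationary regimes, $\rho(f^n(\cdot,0))\to0$ in probability.

(ii) If the initial states $f^n(\cdot,0)$ are deterministic and form a tight set, then $\rho(f^n(\cdot,t_n))\to0$ in probability for every sequence $t_n\to\infty$. In the non-lattice case, if $f$ is a mean-field model and $\|f^n(\cdot,0)-f(\cdot,0)\|\to0$, then
\begin{equation}\label{unif}
\sup_{t\ge0}\ \E\inf_{c\in\R}\|f^n(\cdot,t)-\theta_cf(\cdot,t)\|\to0 .
\end{equation}

(iii) Suppose that $\eta_{n,i}$ is non-increasing in $i$. Then a stationary regime exists for all large $n$. If, moreover, $\Lambda=\R$ and $m^{(2)}<\infty$, then $\E\|f^n_*(\cdot,0)-\phi\|_1\to0$ for any sequence of stationary regimes.
\end{thm}

\subsection{Previous work.}\label{sec-prev}

\subsubsection{Results on this model.}

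The mean-field limit on finite time intervals is due to \cite{GMP} and, in greater generality, to \cite{St2}. Lemma~\ref{lem-lln} is a version that is uniform in the initial state. The $L_1$-contraction for \eqref{eq-intro} is from \cite{GSS}. Theorem~\ref{thm1} strengthens the existence theorem of \cite{St1}, which includes the implication ``$\Leftarrow$'' in (ii) for integers $p\ge1$. Theorem~\ref{thm3}(iii) removes the extra $\chi$ moments and the density assumption from the $L_1$ limit theorem of \cite{St2}. That theorem centers at the mean, which makes no difference, since $L_1$-convergence implies convergence of the means.

In \cite{JS} the case $\eta(\nu)=1-\nu$ is treated, with an additional independent L\'evy motion of the particles that we do not consider. The wave is represented through a branching random walk, and its tails are studied. The result there on stationary regimes takes propagation of chaos as a hypothesis.

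\subsubsection{Other related work.}

Equation \eqref{eq} is a monotone nonlocal conservation law, and the second part of \eqref{C} is Oleinik's entropy condition. For unit jumps and positive $\eta$, a change of the unknown turns \eqref{eq} into the difference-differential equation of Polterovich and Henkin \cite{PH}. They proved convergence to a wave for monotone rates and rapidly decaying initial tails; see also \cite{HS}. For rank-based diffusions, analogous convergence results are in \cite{JR,Rey}.

The wave equation \eqref{wave} below is of the type studied in \cite{DK,Wei}. Our construction of a solution is the monotone iteration familiar from that literature. Extracting information from the constancy of a contracting norm on limit trajectories, and trapping a solution between two waves, are standard ideas in $L_1$-stability theory \cite{OR,FS}.

The closest counterpart of Theorem~\ref{thm2} is due to Gallay and Scheel \cite{GS}. They prove convergence to a viscous shock, up to a shift, for all monotone data of a viscous conservation law with strictly convex flux. Our $R_f$ plays the role of their auxiliary flux function, and the argument for infinite $c$ in Theorem~\ref{thm2}(ii) also appears in their paper. Their proof rests on parabolic estimates, which are not available here.

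\section{Basic properties of mean-field models}\label{sec-basic}

For two solutions $f,g$ we write $w=f-g$ and $b=H(f)-H(g)$. Then $wb\ge0$, $|b|\le|w|$ and $\partial_tw=Pb-b$. Hence $\partial_t|w|\le P|b|-|b|$ for a.e.\ $t$. In other words, the \emph{dissipation}
\begin{equation}\label{diss}
\cD(x;s,t)=|w(x,s)|-|w(x,t)|+\int_s^t(P|b|-|b|)(x,r)\,dr
\end{equation}
is non-negative for $s\le t$. It is additive in the time interval.

\begin{lem}\label{lem-flow}
(i) Each $f\in\cF$ is the initial value of a unique solution $S_tf$, $t\ge0$. The map $S_t$ commutes with shifts and preserves pointwise order, the limits at $\pm\infty$, and the sets $\cM$ and $\cF_\Lambda$. Also $e^{-t}f\le S_tf\le f$ and $\|S_tf-S_tg\|\le e^t\|f-g\|$.

(ii) If $f-g\in L_1$, then $w=S_tf-S_tg$ is integrable, $\int w\,dx$ does not depend on $t$, and
\[
\|w(\cdot,s)\|_1-\|w(\cdot,t)\|_1=\int_\R\cD(x;s,t)\,dx\ge0,\qquad s\le t .
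\]

(iii) Every sequence of solutions on a fixed time interval, or on intervals increasing to $\R$, has a subsequence converging pointwise to a solution. The map $S_t$ is weakly continuous on $\cM$.
\end{lem}

\begin{proof}
Let $Qf=PH(f)+f-H(f)$. Both $H(u)$ and $u-H(u)$ are non-decreasing, so $Q$ preserves order and maps $\cF$ into itself, with $0\le Qf\le f$. It commutes with shifts and preserves the limits and sets listed in (i). Moreover, $|Qf-Qg|\le P|b|+|w|-|b|$, so $Q$ is $2$-Lipschitz in $\|\cdot\|$ and $1$-Lipschitz in $\|\cdot\|_1$. Equation \eqref{eq} is equivalent to
\[
f(\cdot,t)=e^{-t}f(\cdot,0)+\int_0^te^{s-t}Qf(\cdot,s)\,ds .
\]
Picard iteration and Gronwall's inequality give (i) and the integrability of $w$. Integrating $\partial_tw=Pb-b$ and \eqref{diss} over $x$ gives the rest of (ii).

Solutions are monotone in $x$ and $1$-Lipschitz in $t$. Helly's theorem at rational times therefore gives a pointwise convergent subsequence, and the limit is a solution by dominated convergence. If $f_j\to f$ weakly in $\cM$, every pointwise subsequential limit $\tilde f$ equals $f$ a.e. Then $S_t\tilde f=S_tf$ a.e.\ by (ii), and so $S_tf_j\to S_tf$ weakly.
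\end{proof}

\begin{lem}\label{lem-rear}
Let $m<\infty$, and let $f$ be a mean-field model with quantiles $q(\nu,t)$. For $0<u\le1$ put $e_u=I\{f>u\}\,P[(H(u)-H(f))^+]$. Then
\begin{gather}
\int_0^u[q(\nu,t)-q(\nu,0)]\,d\nu=tmH(u)-\int_0^t\|e_u(\cdot,s)\|_1\,ds,\label{rear}\\
\partial_t(f-u)^+\ge-(f-u)^+-e_u\quad\text{for every $x$ and a.e.\ $t$}.\label{cross}
\end{gather}
In particular, $\int_\R[f(x,0)-f(x,t)]\,dx=vt$.
\end{lem}

\begin{proof}
The last statement, which is \eqref{rear} for $u=1$, follows by integrating \eqref{eq} and using \eqref{flux}. Let $g=f\vee u$. Where $f\le u$, monotonicity in $x$ gives $PH(g)=H(g)$. Hence, for a.e.\ $t$,
\[
\partial_tg=I\{f>u\}\,[PH(f)-H(f)]=PH(g)-H(g)-e_u .
\]
Since $PH(g)\ge H(u)$, this implies \eqref{cross}. Integration over space and time gives
\[
\int_u^1[q(\nu,t)-q(\nu,0)]\,d\nu=tm[H(1)-H(u)]+\int_0^t\|e_u(\cdot,s)\|_1\,ds .
\]
Subtracting this from $vt$ yields \eqref{rear}.
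\end{proof}

\section{Proof of Theorem~\ref{thm1}: Existence, uniqueness and moments}\label{sec-p1}

The implication (b)$\Rightarrow$(c) is trivial.

\subsection{Necessity: (c) implies (a).}

Let $q(\nu,t)$ be the quantiles of the mean-field model in (c), and let $y(t)=q(1/2,t)$, a non-decreasing function. For each $a\in(0,1/2)$ there is $W_a$ such that, for all $t$,
\[
f(y(t)-W_a,t)\le a,\qquad f(y(t)+W_a,t)\ge1-a .
\]
The bound $S_sf\ge e^{-s}f$ gives $y(t+\log(3/2))\le y(t)+W_{1/4}$. So $\limsup y(t)/t<\infty$.

For a lower bound, fix $L>0$ and $s<t$, and integrate \eqref{eq-intro} over the time interval $[s,t]$ and over $x\in[y(s)-W_a,\,y(t)+W_a+L]$. At each time $r\in[s,t]$, the measure $dH(f)$ puts mass at least $H(1-a)-H(a)$ within distance $W_a$ of $y(r)$. For each point $z$ there, the integral of $\bar J(x-z)$ over the part of our interval to the right of $z$ is at least $\E(Z\wedge L)$. Therefore
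\begin{equation}\label{speed}
y(t)-y(s)+2W_a+L\ge(t-s)\,[H(1-a)-H(a)]\,\E(Z\wedge L).
\end{equation}
It follows that $\liminf y(t)/t\ge mH(1)$, and hence $m<\infty$.

Fix $u\in(0,1)$. For each $\nu\in(0,1)$, the difference $q(\nu,t)-y(t)$ is bounded in $t$. Fatou's lemma and \eqref{rear} thus give
\[
uv\le mH(u)-\limsup_{t\to\infty}\frac1t\int_0^t\|e_u(\cdot,s)\|_1\,ds .
\]
It remains to show that the last limit is positive. Choose $u'\in(u,1)$. By \eqref{speed} and tightness, there is $t_1$ such that $q(u,t+t_1)\ge q(u',t)+1$ for all $t$. For $x\in[q(u',t),q(u',t)+1)$ we then have $f(x,t)\ge u'$ and $f(x,t+t_1)<u$. By \eqref{cross}, $\int_t^{t+t_1}e_u(x,s)\,ds\ge e^{-t_1}(u'-u)$ for all such $x$. So $\int_t^{t+t_1}\|e_u\|_1\,ds\ge e^{-t_1}(u'-u)$ for every $t$, and $\Delta(u)>0$. \qed

\subsection{Existence: (a) implies (b).}

Assume \eqref{C}. By Lemma~\ref{lem-rear}, any traveling wave has speed $v$. Its shape is Lipschitz, because solutions are Lipschitz in $t$, and it satisfies
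\begin{equation}\label{wave-d}
v\phi'=H(\phi)-PH(\phi).
\end{equation}
The right side is continuous, so $\phi$ is continuously differentiable. Integrating from $-\infty$ by \eqref{flux}, we get
\begin{equation}\label{wave}
v\phi=\bar J*H(\phi).
\end{equation}
Conversely, if $\phi\in\cF$ solves \eqref{wave}, then it is Lipschitz and solves \eqref{wave-d}, and its limits at $\pm\infty$ are zeros of $\Delta$. If, in addition, $\phi(-\infty)\le1/2\le\phi(\infty)$, these limits are $0$ and $1$, and $\phi$ is a traveling wave shape.

Fix $\epsilon\in(0,1/2)$. For $\psi\in\cF$ with $\psi\ge\epsilon$, let $A\psi$ equal $\epsilon$ on $(-\infty,0)$ and $v^{-1}\bar J*H(\psi)$ on $[0,\infty)$. Since $\Delta(\epsilon)>0$, the operator $A$ maps this class of functions into itself, and it preserves order. The iterates of the constant $\epsilon$ therefore increase to a fixed point $\psi_\epsilon$. Its limit at $+\infty$ is a positive zero of $\Delta$, so it equals $1$.

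For $x\ge0$ we have $v\psi_\epsilon(x)\le m\epsilon+\int_0^x\psi_\epsilon$, and so $\psi_\epsilon(x)\le(m\epsilon/v)e^{x/v}$. Hence $x_\epsilon=\inf\{x:\psi_\epsilon(x)\ge1/2\}$ tends to $\infty$ as $\epsilon\to0$. Any pointwise subsequential limit $\phi$ of $\psi_\epsilon(\cdot+x_\epsilon)$ solves \eqref{wave} on all of $\R$ and has $\phi(-\infty)\le1/2\le\phi(\infty)$. It is a traveling wave shape. \qed

\subsection{Proof of (i): Uniqueness.}

Suppose that $\phi'(x)=0$. By \eqref{wave-d} and monotonicity, $H(\phi(x-y))=H(\phi(x))$ for all $y\ge0$ with $\bar J(y)>0$. Then \eqref{wave} gives $\Delta(\phi(x))=0$, that is, $\phi(x)\in\{0,1\}$.

Let $\phi_1,\phi_2$ be two shapes, and put $w=\phi_1-\phi_2$ and $b=H(\phi_1)-H(\phi_2)$. By \eqref{wave-d}, $v|w|'\ge|b|-P|b|$ a.e. By \eqref{flux}, the function $v|w|-\bar J*|b|$ is non-decreasing. It tends to $0$ at both ends of the line, so
\[
v|w|=\bar J*|b| .
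\]
If $w(x_0)=0$, then for $x>x_0$, since $\bar J$ is non-increasing,
\[
v|w(x)|\le\bar J*|b|(x_0)+\int_{x_0}^x|b|\le\int_{x_0}^x|w| .
\]
By Gronwall's inequality, $w=0$ on $[x_0,\infty)$. Given $u\in(0,1)$, we can shift $\phi_2$ so that both shapes take the value $u$ at the same point. Thus $\phi_1^{-1}-\phi_2^{-1}$ is constant on $[u,1)$. As $u$ is arbitrary, the shapes differ by a shift. \qed

\subsection{Proof of (ii): Moments.}

If $\eta$ is non-increasing, then $\Delta$ is concave, and the hypothesis holds with $c=2\Delta(1/2)$. Let $\kappa(s)=\E(Z-s)^+=\int_s^\infty\bar J$ for $s\ge0$. Equation \eqref{wave} and Fubini's theorem give
\begin{equation}\label{conv}
\Delta(\phi(x))=\int_{-\infty}^x\kappa(x-y)\,dH(\phi(y)).
\end{equation}
Also $\int_0^\infty s^{p-1}\kappa(s)\,ds=m^{(p+1)}/(p(p+1))$. In particular,
\begin{equation}\label{second}
\int_\R\Delta(\phi(x))\,dx=\tfrac12H(1)\,m^{(2)} .
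\end{equation}

Choose $L$ with $\kappa(L)\le c/2$. For $x\le0$, \eqref{conv} gives
\[
c\phi(x)\le m[\phi(x)-\phi(x-L)]+\kappa(L)\phi(x).
\]
So $\phi(x-L)\le(1-c/(2m))\phi(x)$, which is exponential decay.

For $x\ge0$ we have $c(1-\phi)\le\Delta(\phi)\le v(1-\phi)$. Hence the $p$-th moment is finite if and only if $\int_0^\infty x^{p-1}\Delta(\phi(x))\,dx<\infty$. By \eqref{conv}, this integral equals
\[
\int_\R G_p(y)\,dH(\phi(y)),\qquad\text{where}\quad G_p(y)=\int_{y^+}^\infty x^{p-1}\kappa(x-y)\,dx .
\]
If $m^{(p+1)}=\infty$, then $G_p\equiv\infty$. Let $m^{(p+1)}<\infty$. For $p\le1$, monotonicity of $x^{p-1}$ and of $\kappa$ gives $G_p(y)\le G_p(0)<\infty$. For $p>1$ we have $G_p(y)\le C(1+|y|^{p-1})$ and $dH(\phi)\le d\phi$. The claim follows by induction on $\lceil p\rceil$. \qed

\section{Proof of Theorem~\ref{thm2}: Attraction to the wave}\label{sec-p2}

Condition \eqref{C} is in force from now on.

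\subsection{The operator $T$ and the function $R_f$.}

Put $\tau=h/v$ and $T=\theta_{-h}S_\tau$. The operator $T$ preserves $\cF_\Lambda$ and $\cM$, and commutes with $S_t$. For $f\in\cF$ define
\[
R_f(x)=\int_0^\tau\bar J*H(S_sf)(x)\,ds-\int_x^{x+h}S_\tau f(y)\,dy .
\]
By \eqref{eq} and \eqref{flux},
\begin{equation}\label{R}
R_f(x_2)-R_f(x_1)=\int_{x_1}^{x_2}(f-Tf)\,dx,\qquad R_f(\pm\infty)=\tau\Delta(f(\pm\infty))\ge0 .
\end{equation}
Thus $R_f$ is $1$-Lipschitz in $x$. It commutes with shifts of $f$, and it is continuous under pointwise convergence of solutions. By Lemma~\ref{lem-flow}(i),
\begin{equation}\label{R-sup}
\|R_f-R_g\|\le(m\tau+h)e^\tau\|f-g\| .
\end{equation}

For $f\in\cM$ let $N(f)=\|f-Tf\|_1$. Both $f-S_\tau f$ and $Tf-S_\tau f$ are non-negative with integral $h$. Hence $R_f(x)=\int_{-\infty}^x(f-Tf)$, the total integral of $f-Tf$ is zero, and for $f,g\in\cM$
\begin{equation}\label{RN}
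2\|R_f\|\le N(f)\le2h,\qquad\|R_f-R_g\|\le2\|f-g\|_1 .
\end{equation}
By Lemma~\ref{lem-flow}(ii), $N(S_tf)$ \emph{is non-increasing in} $t$. Finally, $(Tf)^{-1}-f^{-1}\ge-h$ and
\begin{equation}\label{N}
N(f)=2\int_0^1\big[(Tf)^{-1}(u)-f^{-1}(u)\big]^-du .
\end{equation}
By Lemma~\ref{lem-flow}(iii) and bounded convergence, $N$ \emph{is weakly continuous on} $\cM$.

\subsection{Entire solutions without dissipation.}

\begin{lem}\label{lem-sign}
Let $f$ be an entire solution with values in $\cF_\Lambda$, and let $\sigma>0$ satisfy $v\sigma\in\Lambda$. Put $g(x,t)=f(x+v\sigma,t+\sigma)$ and $w=f-g$. Suppose that $\cD(x;-k,k)=0$ for a.e.\ $x$ and every integer $k\ge1$. Then either $w(\cdot,0)\ge0$ a.e.\ or $w(\cdot,0)\le0$ a.e.
\end{lem}

\begin{proof}
If $f$ does not depend on $t$, then $w\le0$. Assume that it does.

\emph{Step 1: $w(x,t)\to0$ as $t\to\infty$.} Since $f$ is non-increasing in $t$, it has limits $f_\pm\in\cF$ as $t\to\pm\infty$. By \eqref{eq}, $H(f_\pm)=PH(f_\pm)$. A non-decreasing function that is invariant under $P$ is constant, so $H(f_+)$ and $H(f_-)$ are constants.

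It suffices to show that $f_+$ is constant. Suppose that $f_+(x)<f_+(x')=u$ for some $x,x'$. Then $H(f)\ge H(f_+)\equiv H(u)$, and so
\[
\partial_tf(x,t)\ge H(u)-H(f(x,t))\ge-(f(x,t)-u)^+ .
\]
If $f(x,t)>u$ at some time, this persists at all later times, contradicting $f_+(x)<u$. Hence $f_-(x)\le u$, and the constant $H(f_-)$ is at most $H(u)$. Then $H(f)\equiv H(u)$ and $f$ does not depend on $t$, a contradiction.

\emph{Step 2: the sets where $w$ is positive or negative are invariant under jumps.} For a.e.\ $x$ the dissipation vanishes on every time interval, that is, $\partial_t|w|=P|b|-|b|$. Together with $\partial_tw=Pb-b$ this gives
\[
\partial_tw^\pm=Pb^\pm-b^\pm\ge-w^\pm .
\]
Let $A_\pm=\{x:w^\pm(x,t)>0\text{ for some }t\}$ and $B_\pm(x)=\int_\R b^\pm(x,t)\,dt$. Once $w^\pm(x,\cdot)$ is positive it stays positive, so $A_+\cap A_-$ is a null set.

For a.e.\ $x\in A_\pm$ we have $B_\pm(x)>0$, since otherwise $w^\pm(x,\cdot)$ would be non-decreasing, contrary to Step~1. For a.e.\ $x\notin A_\pm$, both $w^\pm(x,\cdot)$ and $b^\pm(x,\cdot)$ vanish, and so $PB_\pm(x)=0$. By Fubini's theorem, $J$-almost every $z$ belongs to
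\[
\Sigma=\{z\ge0:\ A_++z\subseteq A_+\text{ and }A_-+z\subseteq A_-\text{ up to null sets}\}.
\]
The set $\Sigma$ contains $0$ and is closed under addition. It is also topologically closed, because translation is continuous in $L_1$ locally. So it contains the support of $Z$, and $\Sigma-\Sigma$ contains the group generated by that support.

\emph{Step 3: one of the two sets is null.} Suppose not. Then $A_+\cap(A_-+d)$ has positive measure for some $d\in\Sigma-\Sigma$. In the non-lattice case this is because the set of such $d\in\R$ is open and non-empty, while $\Sigma-\Sigma$ is dense. In the lattice case it is because $A_\pm$ are unions of cells and $\Sigma-\Sigma\supseteq h\Z$. Write $d=z_1-z_2$ with $z_1,z_2\in\Sigma$. Then $(A_++z_2)\cap(A_-+z_1)$ has positive measure, and hence so does $A_+\cap A_-$. This is a contradiction.
\end{proof}

\begin{lem}\label{lem-neg}
As $K\to\infty$,
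\[
\gamma_K:=\sup_{f\in\cM_\Lambda}\frac1K\sum_{k=0}^{K-1}\|R^-_{T^kf}\|\to0 .
\]
\end{lem}

\begin{proof}
Fix $\epsilon>0$. We claim that there is an integer $L\ge1$ such that, for all $f\in\cM_\Lambda$,
\begin{equation}\label{claim}
N(f)-N(T^{2L}f)\le1/L\quad\Longrightarrow\quad R_{T^Lf}\ge-\epsilon .
\end{equation}
Otherwise, choose a counterexample $f_L$ for each $L$. After shifting $f_L$ by an element of $\Lambda$, we have $R_{S_{L\tau}f_L}(x_L)<-\epsilon$ for some $x_L\in[0,h]$. Along a subsequence, $x_L\to x_\infty$ and the solutions $S_{L\tau+t}f_L$, $t\ge-L\tau$, converge pointwise to an entire solution $f$ with values in $\cF_\Lambda$. Then $R_{f(\cdot,0)}(x_\infty)\le-\epsilon$.

Let $\cD_L$ be the dissipation for the pair $S_{L\tau+t}f_L$ and $TS_{L\tau+t}f_L$. By Lemma~\ref{lem-flow}(ii), $\int\cD_L(x;-k,k)\,dx\le1/L$ as soon as $L\tau\ge k$. Expression \eqref{diss} is continuous under pointwise convergence of solutions. By Fatou's lemma, $f$ satisfies the hypothesis of Lemma~\ref{lem-sign} with $\sigma=\tau$. By that lemma and \eqref{R}, the function $R_{f(\cdot,0)}$ is monotone and has non-negative limits at both ends. So it is non-negative, a contradiction. This proves \eqref{claim}.

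For any $f\in\cM_\Lambda$, the non-negative terms $N(T^{k-L}f)-N(T^{k+L}f)$, $k\ge L$, sum to at most $4hL$. Hence $\|R^-_{T^kf}\|>\epsilon$ for at most $L+4hL^2$ values of $k$. Since $\|R_{T^kf}\|\le h$ for all $k$, we get $\limsup\gamma_K\le\epsilon$.
\end{proof}

\begin{lem}\label{lem-rigid}
If $f_j\in\cM_\Lambda$ and $\|R_{f_j}\|\to0$, then $\rho(f_j)\to0$ and $N(f_j)\to0$.
\end{lem}

\begin{proof}
The median of $f_j$ lies in $\Lambda$, so we may assume that it is $0$. It suffices to consider a subsequence along which $f_j$ converges pointwise to some $\tilde g\in\cF_\Lambda$. Then $R_{\tilde g}\equiv0$ and $\tilde g(-\infty)\le1/2\le\tilde g(\infty)$. By \eqref{R} and \eqref{C}, these two limits are $0$ and $1$. Let $g\in\cM_\Lambda$ be the right-continuous version of $\tilde g$. By \eqref{R}, $Tg=g$ a.e., and hence everywhere. Since $f_j\to g$ weakly, $N(f_j)\to N(g)=0$. Moreover, $S_tg$ extends to an entire solution satisfying $g(x+h,t+\tau)=g(x,t)$.

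In the non-lattice case, take any $\sigma>0$ and let $w(x,t)=g(x,t)-g(x+v\sigma,t+\sigma)$. By Lemma~\ref{lem-rear}, $w(\cdot,t)$ is integrable with integral $0$. Its $L_1$-norm is $\tau$-periodic in $t$, so the dissipation vanishes by Lemma~\ref{lem-flow}(ii). Lemma~\ref{lem-sign} now forces $w(\cdot,0)=0$. Thus $S_\sigma g=\theta_{v\sigma}g$ for all $\sigma$, and $g$ is a traveling wave shape. As $g(0-)\le1/2\le g(0)$, we have $g=\phi$. Weak convergence to a continuous distribution function is uniform, so $\rho(f_j)\to0$.

In the lattice case, let $\psi(x)=g(0,-x/v)$. Then $g(kh,t)=\psi(kh-vt)$, and $\psi$ is a continuous distribution function. Equation \eqref{eq} at $x=0$ says that $\psi$ solves \eqref{wave-d}, so $\psi$ is a shift of $\phi$. Since $f_j(kh)\to\psi(kh)$ for each $k$, and hence uniformly in $k$, again $\rho(f_j)\to0$.
\end{proof}

\subsection{A Lyapunov function that needs no moments.}

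For $0<a<1/2$ and $f\in\cM$, let
\[
V_a(f)=\int_a^{1-a}\big(u-\tfrac12\big)f^{-1}(u)\,du .
\]
This quantity is finite, non-negative and shift-invariant.

\begin{lem}\label{lem-V}
(i) If $f,g\in\cM$ and $f-g\in L_1$, then
\[
|V_a(f)-V_a(g)|\le2\sup_x\Big|\int_{-\infty}^x(f-g)\Big|\le2\|f-g\|_1 .
\]
(ii) For all $f\in\cM_\Lambda$ and $K\ge1$,
\begin{equation}\label{key}
\frac1{2hK}\sum_{k=0}^{K-1}\|R_{S_{k\tau}f}\|^2\le\frac{V_a(f)-V_a(S_{K\tau}f)}{K}+\frac32\gamma_K+2m\tau a .
\end{equation}
\end{lem}

\begin{proof}
(i) Put $U(x)=\int_{-\infty}^x(f-g)$ and
\[
D(u)=\int_0^u(g^{-1}-f^{-1})\,d\nu=\int_\R(f\wedge u-g\wedge u)\,dx .
\]
Suppose that $f(x-)\le u\le f(x)$. The last integrand is then at least $f-g$ to the left of $x$ and is non-negative to the right of $x$, so $D(u)\ge U(x)$. Symmetrically, $g(x-)\le u\le g(x)$ implies $D(u)\le U(x)$. In each of these two relations, every $x$ corresponds to some $u$, and every $u\in(0,1)$ to some $x$. Therefore
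\begin{equation}\label{legendre}
\sup D=\sup U,\qquad\inf D=\inf U .
\end{equation}
Integration by parts gives
\begin{equation}\label{parts}
V_a(g)-V_a(f)=\big(\tfrac12-a\big)[D(a)+D(1-a)]-\int_a^{1-a}D(u)\,du,
\end{equation}
and (i) follows.

(ii) Take $g=Tf$, so that $U=R_f$. We have $D(0)=D(1)=0$ and $D'\ge-h$, and thus $D(u)\le h(1-u)$. Also $D(u)\le\tau mH(u)$ by \eqref{rear}. Since $h\le m\tau$, we obtain $D(u)\le m\tau\min\{u,1-u\}$. By \eqref{parts},
\[
V_a(Tf)-V_a(f)\le2m\tau a-\int_0^1D(u)\,du .
\]
To the right of a maximum point, $D$ decreases with slope at most $h$ in absolute value, so $\int_0^1D^+\ge\|D^+\|^2/(2h)$. Further, $\|D\|^2\le\|D^+\|^2+h\|D^-\|$, because $\|D^-\|\le h$. Combining these bounds with \eqref{legendre},
\[
\frac{\|R_f\|^2}{2h}\le V_a(f)-V_a(Tf)+\frac32\|R_f^-\|+2m\tau a .
\]
Apply this to $f,Tf,\dots,T^{K-1}f$, take the average, and use shift invariance.
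\end{proof}

\subsection{Proof of Theorem~\ref{thm2}(i).}

Let $f\in\cM_\Lambda$. In \eqref{key}, use $V_a\ge0$ and let $K\to\infty$ and then $a\to0$. This gives $\liminf_k\|R_{S_{k\tau}f}\|=0$. By Lemma~\ref{lem-rigid} and the monotonicity of $N$,
\begin{equation}\label{Nto0}
N(S_tf)\to0,\qquad t\to\infty .
\end{equation}
Now let $f_j\to f$ weakly in $\cM_\Lambda$ and $t_j\to\infty$. For each fixed $t$,
\[
\limsup_jN(S_{t_j}f_j)\le\lim_jN(S_tf_j)=N(S_tf).
\]
So $N(S_{t_j}f_j)\to0$, and $\rho(S_{t_j}f_j)\to0$ by \eqref{RN} and Lemma~\ref{lem-rigid}. Tight subsets of $\cM_\Lambda$ are relatively compact, so this proves (i) for initial distributions in $\cM_\Lambda$. In particular it settles the non-lattice case.

In the lattice case, for $f\in\cM$ and $y\in[0,h)$, let $f^{[y]}(x)=f(y+h\lfloor x/h\rfloor)$. Then $f^{[y]}\in\cM_\Lambda$, $S_tf^{[y]}=(S_tf)^{[y]}$, and $\rho(f)=\sup_y\rho(f^{[y]})$. If $f$ ranges over a tight set and $y$ over $[0,h)$, the distributions $f^{[y]}$ form a tight set. The general statement follows. \qed

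\subsection{Proof of Theorem~\ref{thm2}(ii).}

Write $f_0=f(\cdot,0)$. Suppose first that $\theta_L\phi\le f_0\le\theta_{-L}\phi$ for some $L>0$. The same bounds then hold for $f(\cdot+vt,t)$, so $|y(t)-vt|\le L$. Along any sequence $t\to\infty$ with $y(t)-vt\to c'$, part (i) gives $f(\cdot+vt,t)\to\theta_{c'}\phi$ uniformly. The convergence also holds in $L_1$, because $\theta_{-L}\phi-\theta_L\phi$ is integrable. Conservation of the integral in Lemma~\ref{lem-flow}(ii) gives $c=\int(\phi-\theta_{c'}\phi)=c'$.

If $f_0-\phi\in L_1$, then $(f_0\vee\theta_L\phi)\wedge\theta_{-L}\phi\to f_0$ in $L_1$ as $L\to\infty$, by dominated convergence. The $L_1$-contraction and the previous case give $f(\cdot+vt,t)\to\theta_c\phi$ in $L_1$. Uniform convergence and $y(t)-vt\to c$ follow, since $\phi$ is continuous and $\phi'(0)>0$.

If $c=-\infty$, let $g_L=f_0\wedge\theta_{-L}\phi$. Then $g_L-\phi\in L_1$ and $c_L=\int(\phi-g_L)\to-\infty$ as $L\to\infty$. Since $f(\cdot,t)\ge S_tg_L$, we have $\limsup[y(t)-vt]\le c_L$ for every $L$. The case $c=+\infty$ is treated in the same way, using $f_0\vee\theta_L\phi$. \qed

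\section{Proof of Theorem~\ref{thm3}: The particle system}\label{sec-p3}

We write $F(t)=f^n(\cdot,t)$, suppressing $n$.

\subsection{Approximation on finite time intervals.}

\begin{lem}\label{lem-lln}
Fix $t_1<\infty$. As $n\to\infty$, uniformly over deterministic initial states and $t\le t_1$,
\[
\E\|F(t)-S_tF(0)\|\to0,\qquad\E\sup_x\Big|\int_{-\infty}^x[F(t)-S_tF(0)]\Big|\to0 .
\]
\end{lem}

\begin{proof}
We use the following observation. Let $G:\R\to[0,B]$ be deterministic and non-decreasing, and let $\hat G$ be random and non-decreasing, with $\sup_x\E|\hat G(x)-G(x)|\le\epsilon$. Then, for every integer $k\ge1$,
\begin{equation}\label{bracket}
\E\|\hat G-G\|\le B/k+(3k+2)\epsilon .
\end{equation}
Indeed, by Fatou's lemma the bound $\epsilon$ also holds for one-sided limits, including those at $\pm\infty$. Cut the line at no more than $k$ points so that $G$ varies by at most $B/k$ on each remaining open interval, and use monotonicity.

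Let $f(\cdot,t)=S_tF(0)$. For fixed $x$, the process $f^n(x,\cdot)$ makes downward jumps of size $1/n$, at rate $n[H_n(f^n)-PH_n(f^n)](x,t)\le n$. Its martingale part has variance at most $t/n$. So $\epsilon_n(t)=\sup_x\E|f^n(x,t)-f(x,t)|$ satisfies
\[
\epsilon_n(t)\le\sqrt{t_1/n}+2t_1\|H_n-H\|+2\int_0^t\epsilon_n(s)\,ds,\qquad t\le t_1 .
\]
Gronwall's inequality and \eqref{bracket} give the first claim.

Next, let $Y^n(x,t)=\int_{-\infty}^x[F(0)-F(t)]$ and $Y(x,t)=\int_{-\infty}^x[F(0)-S_tF(0)]$. Both are non-decreasing in $x$, and
\[
0\le Y(x,t)=\int_0^t\bar J*H(f(\cdot,s))(x)\,ds\le mt_1 .
\]
A jump of size $Z$ from the point $y$ increases $Y^n(x,\cdot)$ by $n^{-1}[Z\wedge(x-y)^+]$. Hence the compensator of $Y^n(x,\cdot)$ is $\int_0^t\bar J*H_n(F(s))(x)\,ds$. Split each increment into a part bounded by $L/n$ and a remainder bounded by $(Z-L)^+/n$. This gives
\[
\E|Y^n(x,t)-Y(x,t)|\le L\sqrt{t_1/n}+2t_1\E(Z-L)^++mt_1\Big(\|H_n-H\|+\sup_{s\le t_1}\epsilon_n(s)\Big).
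\]
Let $n\to\infty$ and then $L\to\infty$, and apply \eqref{bracket}.
\end{proof}

Apply \eqref{key} to $f=F(0)\in\cM_\Lambda$, and replace $S_{k\tau}F(0)$ by $F(k\tau)$. By Lemma~\ref{lem-lln}, \eqref{R-sup}, the bound $\|R_f\|\le h$ and Lemma~\ref{lem-V}(i), we obtain
\begin{equation}\label{keyn}
\frac1{2hK}\sum_{k=0}^{K-1}\E\|R_{F(k\tau)}\|^2\le\frac{\E[V_a(F(0))-V_a(F(K\tau))]}{K}+\frac32\gamma_K+2m\tau a+o(1).
\end{equation}
Here $o(1)\to0$ as $n\to\infty$ with $K$ fixed, uniformly in the initial state. So \eqref{keyn} also holds for random initial states. The difference under the expectation is integrable, since $\E\|F(0)-F(t)\|_1=tmH_n(1)$.

\subsection{Proof of Theorem~\ref{thm3}(i).}

In a stationary regime, all terms on the left of \eqref{keyn} are equal. The variables $V_a(F(0))$ and $V_a(F(K\tau))$ have the same distribution and an integrable difference. That difference therefore has mean $0$, as one sees by truncating both variables and using dominated convergence. Letting $n\to\infty$, then $K\to\infty$ and $a\to0$, we get $\E\|R_{F(0)}\|^2\to0$. By Lemma~\ref{lem-rigid}, $\rho(F(0))\to0$ in probability. \qed

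\subsection{Proof of Theorem~\ref{thm3}(ii).}

Passing to a subsequence, assume that $F(0)\to f\in\cM_\Lambda$ weakly. Fix $t_0$ and let
\[
\delta_n=\E\|F(t_0)-\theta_{-h}F(t_0+\tau)\|_1 .
\]
The function $d_n=F(t_0+\tau)^{-1}-F(t_0)^{-1}-h$ is bounded below by $-h$, and
\[
\delta_n=\E\int_0^1d_n+2\E\int_0^1d_n^-=\tau m[H_n(1)-H(1)]+2\E\int_0^1d_n^- .
\]
By Lemmas~\ref{lem-lln} and \ref{lem-flow}(iii), $F(s)\to S_sf$ weakly, in probability, for each $s$. Bounded convergence and \eqref{N} give $\delta_n\to N(S_{t_0}f)$.

Start two copies of the system from $F(t_0)$ and $\theta_{-h}F(t_0+\tau)$. Couple them so that particles of equal rank jump at the same times and by the same amounts. Such a joint jump does not change the differences between paired particles, and sorting the two configurations afterwards cannot increase the sum of the absolute differences. So the $L_1$-distance between the copies never increases. Consequently, if $\Phi$ is shift-invariant and $C$-Lipschitz in $\|\cdot\|_1$, then
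\[
|\E\Phi(F(t+\tau))-\E\Phi(F(t))|\le C\delta_n\qquad\text{for all }t\ge t_0 .
\]
This applies to $V_a$ with $C=2$ and, by \eqref{RN}, to $\Phi(g)=\|R_g\|^2$ with $C=4h$. Using \eqref{keyn} with the initial state $F(t_n)$, we obtain
\[
\frac1{2h}\limsup_{n}\E\|R_{F(t_n)}\|^2\le(2K+2)\,N(S_{t_0}f)+\frac32\gamma_K+2m\tau a .
\]
Let $t_0\to\infty$, using \eqref{Nto0}, and then let $K\to\infty$ and $a\to0$. Lemma~\ref{lem-rigid} gives $\rho(F(t_n))\to0$ in probability.

It suffices to check \eqref{unif} along sequences of times that are either bounded or tend to infinity. In the first case it follows from Lemmas~\ref{lem-lln} and \ref{lem-flow}(i). In the second case both recentered distributions approach $\phi$, by what was just proved and by Theorem~\ref{thm2}(i). \qed

\subsection{Proof of Theorem~\ref{thm3}(iii).}

The function $\Delta_n(u)=m[H_n(u)-uH_n(1)]$ is concave and converges uniformly to $\Delta$. So there is $c>0$ such that $\Delta_n(u)\ge c\min\{u,1-u\}$ for all large $n$. Describe the recentered state by the vector $\xi$ of ordered locations relative to their mean, with Euclidean norm $|\xi|$. Summation by parts gives
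\begin{equation}\label{sum}
\frac mn\sum_{i=1}^n\eta_{n,i}\,\xi_i=-\sum_{i=1}^{n-1}\Delta_n(i/n)(\xi_{i+1}-\xi_i)=-\int_\R\Delta_n(F(x))\,dx=:-G(\xi).
\end{equation}

Fix a large $n$. Then $G(\xi)\ge c_n|\xi|$ for some $c_n>0$. A jump of particle $i$ changes $|\xi|$ by at most $Z$. For fixed $Z$ this change is $Z\xi_i/|\xi|+o(1)$ as $|\xi|\to\infty$. By dominated convergence and \eqref{sum}, the drift of $|\xi|$ is bounded, and it is at most $-nc_n/2$ outside a compact set. The process is a Feller chain whose steps occur at the points of a Poisson process of rate $n$. A Feller chain has an invariant probability distribution if some non-negative function has drift bounded above everywhere and bounded by a negative constant outside a compact set \cite[Theorem~12.3.4]{MT}. So a stationary regime exists.

Now let $\Lambda=\R$ and $m^{(2)}<\infty$, and put $\beta_n=H_n(1)m^{(2)}/2$. By \eqref{sum}, the drift of $|\xi|^2/(2n)$ equals $-G(\xi)+(1-1/n)\beta_n$. Hence, for a fixed initial state and any $B>0$,
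\[
\frac1t\,\E\int_0^t[G(\xi(s))\wedge B]\,ds\le\min\Big\{B,\ \beta_n+\frac{|\xi(0)|^2}{2nt}\Big\}.
\]
Average over a stationary distribution, and let $t\to\infty$ and then $B\to\infty$. With $F_*=f^n_*(\cdot,0)$ and by \eqref{second}, we get
\[
\E\int_\R\Delta_n(F_*(x))\,dx\le\beta_n\longrightarrow\int_\R\Delta(\phi(x))\,dx<\infty .
\]
By part (i), $\E\int_{-L}^L\Delta_n(F_*)\to\int_{-L}^L\Delta(\phi)$ for each $L$. Therefore
\[
\limsup_n\ \E\int_{|x|>L}\min\{F_*,1-F_*\}\,dx\le\frac1c\int_{|x|>L}\Delta(\phi)\,dx,
\]
and the right side tends to $0$ as $L\to\infty$. The integrand on the left is $F_*$ for $x<0$ and $1-F_*$ for $x>0$. Together with part (i) and the finiteness of the mean of $\phi$, this gives $\E\|F_*-\phi\|_1\to0$. \qed

\section{Discussion}\label{sec-disc}

\subsection{Sharpness of the statements.}

Condition \eqref{C} is necessary in Theorem~\ref{thm2}(i) and in Theorem~\ref{thm3}, since without it there is no wave. The distinction between the lattice and non-lattice cases is also necessary. With lattice jumps a step function remains a step function, so it cannot approach a shift of the continuous function $\phi$ uniformly on $\R$.

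Suppose that $\eta$ is non-increasing, \eqref{C} holds, $\Lambda=\R$ and $m^{(2)}=\infty$. By Theorem~\ref{thm1}(ii), the right tail of $\phi$ is not integrable, while its left tail is. Every empirical distribution is then at infinite $L_1$-distance from $\phi$, so the second moment in Theorem~\ref{thm3}(iii) cannot be dropped. Moreover, for any initial distribution with finite mean, Theorem~\ref{thm2}(ii) applies with $c=-\infty$. The mean advances at exactly the speed $v$, but the bulk of the distribution, while taking the shape $\phi$, falls behind the mean by an unbounded distance. Thus convergence in a frame moving at constant speed, as in \cite{GSS,St1}, fails in this regime, and a time-dependent shift is unavoidable.

\subsection{Questions not addressed.}

Lemmas~\ref{lem-neg} and \ref{lem-rigid} are proved by compactness and give no rates of convergence. When \eqref{C} fails, we show that mean-field models do not stay tight, but we do not describe how they spread. We also do not treat the extension in \cite[Section~7.1]{St1}, in which particles make additional independent jumps with a different size distribution.

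\end{document}
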